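\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\foh}{\mathfrak{h}}
\newcommand{\foQuot}{\mathfrak{Quot}}
\newcommand{\sExt}{\mathscr{E}\kern-1pt xt}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pic}{Pic}
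\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the Quot formula for Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jiang's formula for the integral Chow groups and motives of Quot schemes of locally free quotients. The correspondence in the formula and its transpose together form an endomorphism. By the Cayley--Hamilton theorem on the fibers, this endomorphism is annihilated by an integer polynomial with constant term $\pm1$, so it is invertible. The proof works over any field. It also gives the formula for Chow groups for a map of vector bundles whose degeneracy loci have arbitrary dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Cohen--Macaulay scheme of pure dimension over a field $\kk$, and let $\sG$ be a coherent sheaf on $X$ of rank $\delta$ and homological dimension at most one. Put $\sK=\sExt^1(\sG,\sO_X)$, and write
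$$Z_d^+=\foQuot_{X,d}(\sG),\qquad Z_e^-=\foQuot_{X,e}(\sK)$$
for the schemes of locally free quotients of ranks $d$ and $e$. Jiang \cite{J20} expressed the Chow groups of $Z_d^+$ through those of the $Z_e^-$, under the condition
\begin{equation}\label{eq:codim}
\codim_X\{x\in X\mid \dim\sG(x)\ge\delta+i\}\ \ge\ i(\delta+i)\qquad\text{for all } i\ge1.
\end{equation}
His result contains the formulas for Grassmannian bundles, for blowups, and for projectivizations \cite{J19}. The purpose of this paper is to simplify its proof. Let $B_{a,b}$ be the set of partitions with at most $a$ parts, each at most $b$.

\begin{theoremstar}[Jiang's Quot formula; see Thm.~\ref{thm:main} and Cor.~\ref{cor:motive}]
If \eqref{eq:codim} holds, then for all $d\ge0$ and $k\in\ZZ$ the fiber products $Z_{d-j}^-\times_XZ_d^+$, weighted by Schur classes of the universal quotient of $\sG$, induce an isomorphism of integral Chow groups
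$$\Phi\colon\bigoplus_{j=0}^{\min\{d,\delta\}}\ \bigoplus_{\nu\in B_{j,\delta-j}}CH_{k-d(\delta-j)+|\nu|}(Z_{d-j}^-)\xrightarrow{\ \sim\ }CH_k(Z_d^+).$$
When the schemes are smooth and projective, they induce an isomorphism of integral Chow motives.
\end{theoremstar}

Let $\Psi$ be given by the same correspondences read backwards, and put $\Theta=\left(\begin{smallmatrix}0&\Psi\\ \Phi&0\end{smallmatrix}\right)$. The proof has three steps.
\begin{enumerate}
\item Over a dense open subset of any subvariety of $X$, the operator $\Theta$ is an integer matrix $\theta_m$, which depends only on the rank $m$ of $\sK$ there.
\item Each $\theta_m$ is invertible over $\ZZ$, as one sees from the leading monomials of Schur polynomials.
\item Let $p$ be the product of the characteristic polynomials of the $\theta_m$. Then $p(\Theta)$ lowers the dimension of supports in $X$, so it is nilpotent. Since $p(0)=\pm1$, the operator $\Theta$ is invertible.
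\end{enumerate}

The hard part of the theorem is injectivity, because the localization sequence of Chow groups is only right exact. In \cite{J20} the components of a cycle are recovered one at a time. This takes Schubert calculus on Grassmannian bundles, semiorthogonality relations proved with the Littlewood--Richardson rule, the normal bundles of the rank strata and of their preimages, and an induction on Young diagrams inside an induction on strata. We need none of these, and we never compute a composite of two correspondences. The reason is that being annihilated by an integer polynomial with constant term $\pm1$, unlike being injective, is a property of endomorphisms that passes to quotients as well as to extensions.

Later work on the formula also goes through semiorthogonality. Its counterpart for derived categories was proved by Toda \cite{Tod} with categorified Hall products, and by Jiang \cite{J23} and Jiang--Zong \cite{JZ} with derived Grassmannians. Jiang--Li--Zhao \cite{JLZ} use an orthogonalization procedure to recast the formula, for Chow groups and other theories, as an isomorphism of Clifford modules. These works give additional structure which our argument does not.

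\begin{remark}
The correspondences, their use in both directions, and the reduction to constant rank come from \cite{J20}. The assertion on $\phi$ in Lem.~\ref{lem:point} is \cite[Thm.~3.6(2)]{J20} over a point, and the triangularity and the decomposition of Young diagrams behind it appear in \cite[\S3.2]{J20}; we prove it from scratch. Step (3) is adapted from the theory of Rost nilpotence \cite{Ros}. There, filtering by the dimension of supports and lifting isomorphisms by Cayley--Hamilton are known devices; see \cite{Bro}, \cite{VZ} and \cite[\S92]{EKM}. Our contribution is to apply them to $\Theta$, in place of semiorthogonality.
\end{remark}

\subsection{Applications}
Condition \eqref{eq:codim} serves only to define the pullbacks in $\Phi$ and $\Psi$. In \S\ref{sec:app} we remove it when $\sG$ and $\sK$ are the cokernels of a map of vector bundles and of its dual. In particular, the formula for Chow groups of schemes of linear series, stated in \cite{J20} for general curves, holds for every smooth projective complex curve.

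\subsection*{Convention}
The field $\kk$ is arbitrary. Schemes are of finite type over $\kk$, as in \cite{Ful} (see also Rmk.~\ref{rmk:noetherian}). Neither $X$ nor the degeneracy loci are assumed reduced. We write $CH=\bigoplus_kCH_k$ for integral Chow groups, and $Y_T=Y\times_XT$ for base change. Pullbacks of bundles are left implicit. Motives are covariant, with $CH_k(\foh(Y)(a))=CH_{k-a}(Y)$.

\section{Preliminaries}

\subsection{Quot schemes}\label{sec:quot}
Let $F$ and $E$ be vector spaces of dimensions $m$ and $n=m+\delta$. Let $G_e^-$ be the Grassmannian of $e$-dimensional subspaces of $F$, and $G_d^+$ that of $d$-dimensional quotients of $E$. Their tautological sequences are
$$0\to\shS_-\to F\otimes\sO\to\shQ_-\to0,\qquad 0\to\shS_+\to E\otimes\sO\to\shQ_+\to0,$$
with $\rank\shS_-=e$ and $\rank\shQ_+=d$. A Grassmannian or Quot scheme with an impossible rank is empty.

Let $X,\sG,\sK$ be as in the introduction. A \emph{chart} is an open subset of $X$ together with an exact sequence
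$$0\to F\otimes\sO\xrightarrow{\ \sigma\ }E\otimes\sO\to\sG\to0$$
on it. On a chart, $\sK=\Coker\sigma^\vee$. Every point $x\in X$, closed or not, lies in a chart with $\sigma(x)=0$: extend a minimal free resolution of $\sG_x$ to a neighborhood of $x$. For this chart $m=\dim\sK(x)$.

Over a chart, $Z_d^+\subset X\times G_d^+$ is defined by the condition that $\sigma$ takes values in $\shS_+$, and $Z_e^-\subset X\times G_e^-$ by the condition that $\sigma$ kills $\shS_-$. The bundle $\shQ_+$ is the universal quotient of $\sG$, so it is defined on all of $Z_d^+$. Consider the proper projections
$$Z_e^-\xleftarrow{\ r_-\ }\Gamma_{e,d}:=Z_e^-\times_XZ_d^+\xrightarrow{\ r_+\ }Z_d^+.$$
Over a chart, $\Gamma_{e,d}$ is a zero scheme in two ways, both maps being induced by $\sigma$:
\begin{equation}\label{eq:zero}
\begin{aligned}
\Gamma_{e,d}&=\mathrm{Zeros}(\shQ_-\to\shQ_+)\subset Z_e^-\times G_d^+,\\
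\Gamma_{e,d}&=\mathrm{Zeros}(\shS_-\to\shS_+)\subset Z_d^+\times G_e^-.
\end{aligned}
\end{equation}

\subsection{Degeneracy loci}
The following dimension count shows that the pullbacks along $r_\pm$ are defined.

\begin{lemma}\label{lem:lci}
If \eqref{eq:codim} holds, then both sections in \eqref{eq:zero} are regular, and $\Gamma_{e,d}$ is empty or Cohen--Macaulay of pure dimension
$$v(e,d)=\dim X+d(\delta-d)-e(\delta+e)+de.$$
In particular $r_\pm$ are local complete intersection (l.c.i.) morphisms, and $r_-$ has relative dimension $d(\delta-d+e)$.
\end{lemma}

\begin{proof}
Where $\dim\sK(x)=i$ we have $\dim\sG(x)=\delta+i$. The part of $\Gamma_{e,d}$ over this locus is empty unless $i\ge e$ and $\delta+i\ge d$, and then its dimension is at most
$$\dim X-i(\delta+i)+e(i-e)+d(\delta+i-d)=v(e,d)-(i-e)(\delta+i-d).$$
Hence $\dim\Gamma_{e,d}\le v(e,d)$. Moreover,
$$v(e,d)=v(e,0)+d(n-d)-d(m-e)=v(0,d)+e(m-e)-e(n-d).$$
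On a Cohen--Macaulay scheme, a section of a rank $c$ bundle vanishing in codimension at least $c$ is regular, and its zero scheme is Cohen--Macaulay of pure codimension $c$ \cite[Lem.~A.7.1]{Ful}. Apply this to the first line of \eqref{eq:zero} with $e=0$ and to the second with $d=0$. As $Z_0^\pm=X$, we find that $Z_d^+$ and $Z_e^-$ are Cohen--Macaulay of pure dimensions $v(0,d)$ and $v(e,0)$. Now apply it to both lines for arbitrary $e$ and $d$.
\end{proof}

\subsection{Gysin maps}
An l.c.i.\ morphism $r\colon Y\to Z$ of $X$-schemes has refined Gysin maps $r^!\colon CH(Z_T)\to CH(Y_T)$ for all locally closed subschemes $T\subset X$. For $T=X$ this is the usual pullback $r^*$. We use two standard properties \cite[Thm.~6.2, Cor.~6.3, \S6.6]{Ful}.
\begin{enumerate}
\item[(G1)] The maps $r^!$ commute with pushforward from closed subschemes of $T$ and with restriction to open subschemes of $T$.
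\item[(G2)] Suppose that, over an open neighborhood of $T$, the $Z$-scheme $Y$ is the zero scheme of a regular section of a bundle $\sN$ on $Z\times G$, with $G$ smooth. If the section vanishes identically on $Z_T\times G$, then $r^!\alpha=\ctop(\sN)\cap(\alpha\times[G])$ for $\alpha\in CH(Z_T)$.
\end{enumerate}
In \cite{Ful}, $r$ is assumed to factor globally as a closed embedding followed by a smooth morphism. This holds for $r_\pm$ if $\sG$ has a global two-term resolution by vector bundles, for example if $X$ is quasi-projective. Otherwise $r^!$ means Kresch's extension of Fulton's construction \cite[Thm.~2.1.12, \S5]{Kre}. It is defined integrally, satisfies (G1), and agrees with Fulton's over any open set on which $r$ factors, so (G2) holds too.

\subsection{Young diagrams and Schur classes}
For a vector bundle $\sE$, let $s_\lambda(\sE)$ be the Schur polynomial $s_\lambda$ in the Chern roots of $\sE$. This class is written $\Delta_\lambda(-\sE^\vee)$ in \cite{J20}. We have $s_\lambda(\sE^\vee)=(-1)^{|\lambda|}s_\lambda(\sE)$. Write $\lambda^t$ for the transpose of $\lambda$. The following facts are classical; see \cite[\S\S14.5--14.7]{Ful} and \cite[Ch.~I]{Mac}.
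\begin{enumerate}
\item[(S1)] The classes $s_\lambda(\shQ_+)=s_{\lambda^t}(\shS_+^\vee)$ with $\lambda\in B_{d,n-d}$ form a $\ZZ$-basis of $CH(G_d^+)$, and those with $\lambda\notin B_{d,n-d}$ vanish. The intersection pairing on $CH(G_d^+)$ is unimodular, and $CH(V\times G_d^+)=CH(V)\otimes CH(G_d^+)$ for every scheme $V$. The same holds for $G_e^-$, $\shQ_-$, $\shS_-$ and $B_{m-e,e}$.
\item[(S2)] If $\sE$ and $\sF$ have ranks $d$ and $\ell$, and $\mu^c=(\ell-\mu_d,\dots,\ell-\mu_1)$, then
$$\ctop(\sF\otimes\sE)=\sum_{\mu\in B_{d,\ell}}s_{(\mu^c)^t}(\sF)\,s_\mu(\sE).$$
\item[(S3)] In the lexicographic order, the leading term of $s_\mu(x_1,\dots,x_d)$ is $x_1^{\mu_1}\cdots x_d^{\mu_d}$. Hence $s_\nu s_\mu-s_{\nu+\mu}$ is an integer combination of the $s_\tau$ with $\tau<\nu+\mu$.
\end{enumerate}

\section{Virtual flips over a point}

Let $I=\{(j,\nu)\mid0\le j\le\delta,\ \nu\in B_{j,\delta-j}\}$. For $m,d\ge0$ define maps
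$$\phi\colon\bigoplus_{(j,\nu)\in I}CH(G_{d-j}^-)\to CH(G_d^+),\qquad\psi\colon CH(G_d^+)\to\bigoplus_{(j,\nu)\in I}CH(G_{d-j}^-)$$
with the following components, where $\pr_\pm$ are the projections of $G_{d-j}^-\times G_d^+$:
\begin{align*}
\phi_{j,\nu}(\alpha)&=\pr_{+*}\big(s_\nu(\shQ_+)\cdot\ctop(\shQ_-^\vee\otimes\shQ_+)\cdot\pr_-^*\alpha\big),\\
\psi_{j,\nu}(\beta)&=\pr_{-*}\big(s_\nu(\shQ_+)\cdot\ctop(\shS_-^\vee\otimes\shS_+)\cdot\pr_+^*\beta\big).
\end{align*}

\begin{lemma}\label{lem:point}
The maps $\phi$ and $\psi$ are isomorphisms.
\end{lemma}

\begin{proof}
We may assume $d\le n$, since otherwise all the groups vanish. Fix $(j,\nu)\in I$ such that $e=d-j$ and $\ell=m-e$ are nonnegative; the other summands are zero. By (S2),
$$\ctop(\shQ_-^\vee\otimes\shQ_+)=\sum_{\mu\in B_{d,\ell}}s_{(\mu^c)^t}(\shQ_-^\vee)\,s_\mu(\shQ_+).$$
By (S1) the first factor vanishes unless $\mu^c\in B_{e,\ell}$, that is, unless $\mu=(\ell^j,\lambda)$ with $\lambda\in B_{e,\ell}$. The remaining first factors form a basis of $CH(G_e^-)$ indexed by $\lambda$. Let $(\alpha_\lambda)$ be the dual basis. By (S3),
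\begin{equation}\label{eq:triangular}
\phi_{j,\nu}(\alpha_\lambda)=s_\nu(\shQ_+)\,s_{(\ell^j,\lambda)}(\shQ_+)=s_\tau(\shQ_+)+(\text{lexicographically lower terms}),
\end{equation}
where $\tau=(\ell+\nu_1,\dots,\ell+\nu_j,\lambda_1,\dots,\lambda_e)$.

Identify $B_{a,b}$ with the set of $a$-element subsets of $\{0,\dots,a+b-1\}$ by sending $\kappa$ to $[\kappa]=\{\kappa_i+a-i\mid1\le i\le a\}$. Then $[\tau]=[\lambda]\sqcup(m+[\nu])$. A subset of $\{0,\dots,n-1\}$ splits uniquely into a subset of $\{0,\dots,m-1\}$ and a subset of $\{m,\dots,n-1\}$, so $(j,\nu,\lambda)\mapsto\tau$ is a bijection onto $B_{d,n-d}$. Thus \eqref{eq:triangular} says that $\phi$ has a unitriangular matrix.

Now let $\phi'$ be the map $\phi$ for $(F^\vee,E^\vee,n-d)$ in place of $(F,E,d)$. Taking annihilators identifies the Grassmannians in its component of index $(\delta-j,\nu^t)$ with $G_{d-j}^-$ and $G_d^+$, and their quotient bundles with $\shS_-^\vee$ and $\shS_+^\vee$. This component is therefore given by the class
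$$s_{\nu^t}(\shS_+^\vee)\,\ctop(\shS_-\otimes\shS_+^\vee)=\pm\,s_\nu(\shQ_+)\,\ctop(\shS_-^\vee\otimes\shS_+).$$
The map $(j,\nu)\mapsto(\delta-j,\nu^t)$ permutes $I$. So, up to a sign on each summand, $\psi$ is the adjoint of the isomorphism $\phi'$ for the intersection pairings. These are unimodular, so $\psi$ is an isomorphism.
\end{proof}

From now on $d$ is fixed. By the lemma, $\theta_m(\alpha,\beta)=(\psi\beta,\phi\alpha)$ is an automorphism of the finitely generated free abelian group
$$\Lambda_m=\Big(\bigoplus_{(j,\nu)\in I}CH(G_{d-j}^-)\Big)\oplus CH(G_d^+).$$

\section{Main results}

For $(j,\nu)\in I$, the correspondence $\Gamma_{d-j,d}$ defines maps
\begin{equation}\label{eq:maps}
\begin{aligned}
\Phi_{j,\nu}&\colon CH(Z_{d-j}^-)\to CH(Z_d^+),&\qquad\alpha&\mapsto r_{+*}\big(s_\nu(\shQ_+)\cap r_-^!\alpha\big),\\
\Psi_{j,\nu}&\colon CH(Z_d^+)\to CH(Z_{d-j}^-),&\beta&\mapsto r_{-*}\big(s_\nu(\shQ_+)\cap r_+^!\beta\big).
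\end{aligned}
\end{equation}
The first is the map $\Gamma^{\nu}_{(d-j,d)}$ of \cite{J20}. By Lem.~\ref{lem:lci} it raises dimension by $d(\delta-j)-|\nu|$. Note that $Z_{d-j}^-$ is empty for $j>d$.

\begin{theorem}[{\cite[Thm.~4.1]{J20}}]\label{thm:main}
Suppose that $X$ is Cohen--Macaulay of pure dimension, and that $\sG$ is a coherent sheaf of rank $\delta$ and homological dimension at most one satisfying \eqref{eq:codim}. Then for all $d\ge0$ and $k\in\ZZ$ the map
$$\Phi=\sum_{j,\nu}\Phi_{j,\nu}\colon\bigoplus_{j=0}^{\min\{d,\delta\}}\ \bigoplus_{\nu\in B_{j,\delta-j}}CH_{k-d(\delta-j)+|\nu|}(Z_{d-j}^-)\longrightarrow CH_k(Z_d^+)$$
is an isomorphism.
\end{theorem}

\begin{corollary}[{\cite[Cor.~4.2]{J20}}]\label{cor:motive}
If in addition $Z_d^+$ and the $Z_{d-j}^-$ are smooth and projective, then the classes $s_\nu(\shQ_+)\cap[\Gamma_{d-j,d}]$ define an isomorphism of integral Chow motives
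$$\gamma\colon\bigoplus_{j=0}^{\min\{d,\delta\}}\ \bigoplus_{\nu\in B_{j,\delta-j}}\foh(Z_{d-j}^-)\big(d(\delta-j)-|\nu|\big)\xrightarrow{\ \sim\ }\foh(Z_d^+).$$
\end{corollary}

\begin{remark}
By Lem.~\ref{lem:lci}, $\Phi_{j,\nu}$ raises codimension by $(d-j)(\delta-j)+|\nu|$. This gives the contravariant form of both statements, which is the one in the introduction of \cite{J20}.
\end{remark}

\subsection{Proof of the main theorem}
For a locally closed subscheme $T\subset X$ put
$$C(T)=\Big(\bigoplus_{(j,\nu)\in I}CH\big((Z_{d-j}^-)_T\big)\Big)\oplus CH\big((Z_d^+)_T\big).$$
With refined Gysin maps, the formulas \eqref{eq:maps} make sense over $T$. Let $\Psi=(\Psi_{j,\nu})$, and define an endomorphism of $C(T)$ by
$$\Theta(\alpha,\beta)=(\Psi\beta,\Phi\alpha).$$
It commutes with closed pushforward and open restriction in $T$, by (G1) and the same properties of Chern classes and proper pushforward.

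\begin{lemma}\label{lem:generic}
Let $T\subset X$ be an integral locally closed subscheme with generic point $x$, and let $m=\dim\sK(x)$. There is a dense open subset $V\subset T$ such that $C(V)\simeq CH(V)\otimes\Lambda_m$, with $\Theta$ acting as $\Id\otimes\,\theta_m$.
\end{lemma}

\begin{proof}
Choose a chart around $x$ with $\sigma(x)=0$, and let $V$ be its intersection with $T$. As $V$ is integral, $\sigma|_V=0$. So over $V$ the schemes $Z_e^-$, $Z_d^+$ and $\Gamma_{e,d}$ are the products of $V$ with $G_e^-$, $G_d^+$ and $G_e^-\times G_d^+$, and (S1) gives $C(V)=CH(V)\otimes\Lambda_m$. Both sections in \eqref{eq:zero} vanish over $V$. By (G2), $r_-^!$ and $r_+^!$ are the flat pullbacks followed by $\ctop(\shQ_-^\vee\otimes\shQ_+)$ and $\ctop(\shS_-^\vee\otimes\shS_+)$, respectively. Hence $\Phi=\Id\otimes\,\phi$ and $\Psi=\Id\otimes\,\psi$ over $V$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
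Let $M=\max_{x\in X}\dim\sK(x)$, and put
$$p(t)=\prod_{m=0}^{M}\det(t-\theta_m)\in\ZZ[t].$$
By Lem.~\ref{lem:point}, $p(0)=\pm1$. We claim that
\begin{equation}\label{eq:nil}
p(\Theta)^a=0\ \text{ on } C(T),\qquad\text{for every closed } T\subset X \text{ with }\dim T<a.
\end{equation}
We use induction on $a$. For $a=0$ the scheme $T$ is empty. Let $a>0$. We may assume that $T$ is reduced, since $C(T_{\rm red})=C(T)$. From each irreducible component of $T$ remove the other components, and apply Lem.~\ref{lem:generic} to what is left. This gives disjoint open subsets $V_i\subset T$ whose union has a complement $T'$ of dimension less than $a-1$. The localization sequence \cite[Prop.~1.8]{Ful}
$$C(T')\longrightarrow C(T)\longrightarrow\prod_iC(V_i)$$
is exact and commutes with $\Theta$. By the Cayley--Hamilton theorem, $p(\Theta)$ kills each $C(V_i)$. So it maps $C(T)$ into the image of $C(T')$, which is killed by $p(\Theta)^{a-1}$. This proves \eqref{eq:nil}.

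Write $p(t)^{\dim X+1}=\pm(1-t\,q(t))$ with $q\in\ZZ[t]$. By \eqref{eq:nil}, $q(\Theta)$ is inverse to $\Theta$ on $C(X)$. Since $\Theta(\alpha,\beta)=(\Psi\beta,\Phi\alpha)$, the map $\Phi$ is bijective on total Chow groups. Each $\Phi_{j,\nu}$ is homogeneous, so $\Phi$ is bijective in each degree $k$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:motive}]
This is Manin's identity principle \cite{Man}. Let $Y$ be a smooth projective variety. The pullback of $\sG$ to $Y\times X$ satisfies the hypotheses of Thm.~\ref{thm:main}, and its Quot schemes are $Y\times Z_d^+$ and $Y\times Z_e^-$. Its map $\Phi$ is the action of $\Id_Y\times\gamma$ on Chow groups. This follows from the projection formula and from the identity $r^!\alpha=[\Gamma]\cdot_r\alpha$ for an l.c.i.\ morphism $r$ from a pure-dimensional scheme $\Gamma$ to a smooth one \cite[\S8.1]{Ful}. Hence $\mathrm{Hom}(\foh(Y)(a),\gamma)$ is bijective for all $Y$ and $a$. Every motive is a summand of a finite sum of motives $\foh(Y)(a)$, so $\gamma$ is an isomorphism by Yoneda's lemma.
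\end{proof}

\begin{remark}\label{rmk:noetherian}
The conventions of \cite{J20} allow $X$ to be locally Noetherian of pure dimension, although the intersection theory used there is that of \cite{Ful}. For such $X$ one can take Chow groups of locally finite cycles \cite{Stacks}, for the dimension function $x\mapsto\dim X-\dim\sO_{X,x}$. The proof of Thm.~\ref{thm:main} applies unchanged whenever the Gysin maps of $r_\pm$ are defined in that theory. Indeed, the induction is on dimension, the family $(V_i)$ may be infinite, and $M^2\le\dim X$ by \eqref{eq:codim}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Arbitrary maps of vector bundles}
Let $X$ be any scheme, and let $\sigma\colon\sF\to\sE$ be any map of vector bundles on $X$ with $\delta=\rank\sE-\rank\sF\ge0$. Put $\sG=\Coker\sigma$ and $\sK=\Coker\sigma^\vee$, and define $Z_d^+$, $Z_e^-$ and $\Gamma_{e,d}$ as before. Then \eqref{eq:zero} holds globally, with the Grassmannian bundles of $\sE$ and $\sF$ in place of the Grassmannians, but the sections need not be regular. Define $r_\pm^!$ as the flat pullback to the ambient Grassmannian bundle in \eqref{eq:zero}, followed by the localized top Chern class of the section, that is, by the refined Gysin map of the zero section \cite[\S14.1]{Ful}.

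\begin{theorem}\label{thm:virtual}
With these definitions, the map $\Phi$ of Thm.~\ref{thm:main} is an isomorphism for every $X$ and $\sigma$.
\end{theorem}

\begin{proof}
Property (G1) holds by \cite[Thm.~6.2]{Ful}, so only Lem.~\ref{lem:generic} has to be checked. Over a dense open subset $V$ of an integral $T$, we can trivialize $\sF$ and $\sE$ so that $\sigma|_V$ is the constant map $0\oplus\Id\colon F\oplus L\to E\oplus L$, with $\dim F=m$. Over $V$, the schemes $Z_e^-$, $Z_d^+$ and $\Gamma_{e,d}$ are then the same products as in Lem.~\ref{lem:generic}. The quotient bundle on $(Z_e^-)_V$ and the subbundle on $(Z_d^+)_V$ acquire a summand $L$. The two sections in \eqref{eq:zero} lie in the resulting summands $L^\vee\otimes\shQ_+$ and $\shS_-^\vee\otimes L$. They are regular as sections of these summands, since they cut out the Grassmannians of $E$ and $F$ in those of $E\oplus L$ and $F\oplus L$. The excess bundles are the complementary summands, namely the bundles $\shQ_-^\vee\otimes\shQ_+$ and $\shS_-^\vee\otimes\shS_+$ of $G_e^-\times G_d^+$. The excess intersection formula \cite[Thm.~6.3]{Ful} now gives $\Theta=\Id\otimes\,\theta_m$ on $C(V)$.
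\end{proof}

\subsection{Linear series on curves}
For a smooth connected projective complex curve $\Sigma$ of genus $g$, let $G_a^r(\Sigma)$ be the scheme of linear series of degree $a$ and dimension $r$, with $G_a^{-1}(\Sigma)=\Pic^a(\Sigma)$. The following is proved in \cite{J19} for $r=0$, and in \cite[\S5.2]{J20} for Petri general curves.

\begin{corollary}
For every such $\Sigma$, all $\delta,r\ge0$ and all $k\in\ZZ$,
$$CH_k\big(G_{g-1+\delta}^r(\Sigma)\big)\simeq\bigoplus_{j=0}^{\min\{r+1,\delta\}}\ \bigoplus_{\nu\in B_{j,\delta-j}}CH_{k-(r+1)(\delta-j)+|\nu|}\big(G_{g-1-\delta}^{r-j}(\Sigma)\big).$$
\end{corollary}

\begin{proof}
On $X=\Pic^{g-1+\delta}(\Sigma)$, the cohomology of a Poincar\'e bundle is computed after any base change by a map of vector bundles $\sigma^\vee\colon\sE^\vee\to\sF^\vee$ with $\rank\sE-\rank\sF=\delta$. By construction $G_{g-1+\delta}^r(\Sigma)=Z_{r+1}^+$ \cite[Ch.~IV, \S3]{ACGH}, and Serre duality identifies $G_{g-1-\delta}^{e-1}(\Sigma)$ with $Z_e^-$. Apply Thm.~\ref{thm:virtual} with $d=r+1$.
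\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Bro]{Bro} P.~Brosnan, \emph{A short proof of Rost nilpotence via refined correspondences}, Doc. Math. \textbf{8} (2003), 69--78.

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[J19]{J19} Q.~Jiang, \emph{On the Chow theory of projectivizations}, arXiv:1910.06730.

\bibitem[J20]{J20} Q.~Jiang, \emph{On the Chow theory of Quot schemes of locally free quotients}, arXiv:2010.10734.

\bibitem[J23]{J23} Q.~Jiang, \emph{Derived categories of derived Grassmannians}, arXiv:2307.02456.

\bibitem[JLZ]{JLZ} Q.~Jiang, W.-P.~Li and Y.~Zhao, \emph{Instantons on the blown-up surface and the affine vertex algebra}, arXiv:2511.18959.

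\bibitem[JZ]{JZ} Q.~Jiang and S.~Zong, \emph{Flag correspondences between derived Grassmannians: Clifford relations and flops}, arXiv:2611.38859.

\bibitem[Kre]{Kre} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[Man]{Man} Yu.~I.~Manin, \emph{Correspondences, motifs and monoidal transformations}, Math. USSR-Sb. \textbf{6} (1968), 439--470.

\bibitem[Ros]{Ros} M.~Rost, \emph{The motive of a Pfister form}, preprint, 1998.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, chapter ``Chow Homology and Chern Classes''.

\bibitem[Tod]{Tod} Y.~Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, Math. Res. Lett. \textbf{30} (2023).

\bibitem[VZ]{VZ} A.~Vishik and K.~Zainoulline, \emph{Motivic splitting lemma}, Doc. Math. \textbf{13} (2008), 81--96.

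\end{thebibliography}

\end{document}
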